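# Square-integrability of the Mirzakhani function by counting along twist orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Arana-Herrera and Athreya that determines the order of growth of the Mirzakhani function and shows that it is square-integrable. The known proof rests on Mirzakhani's comparison between hyperbolic and combinatorial length. We replace that comparison by an elementary inequality: two short multicurves in the same Dehn twist orbit differ by few twists. One count then gives an explicit upper bound, valid for every pants decomposition and every length.

## 1. Introduction

Fix $g,n\ge 0$ with $2-2g-n<0$ and put $N=3g-3+n$. We assume $N\ge1$, since otherwise the moduli space $\mathcal M=\mathcal M_{g,n}$ is a point. Integrals over $\mathcal M$ use the Weil–Petersson measure.

For $X\in\mathcal M$, write $\ell$ for geodesic length on $X$. The *Mirzakhani function* is
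$$B(X)=\mu_{\rm Thu}\{\lambda\in\mathcal{ML}:\ell(\lambda)\le1\}.$$
Multicurves are simple and have positive integer weights. Let $M(X,L)$ be the number of multicurves of length at most $L$, including the empty one. Let $s(X,\eta,L)$ be the number of these in the mapping class group orbit of $\eta$. For $0<\epsilon<1$ put
$$F_\epsilon(X)=\prod_{\ell(\gamma)\le\epsilon}\frac1{\ell(\gamma)\,|\log\ell(\gamma)|},$$
where $\gamma$ ranges over simple closed geodesics.

**Theorem A** ([AA, Theorems 1.5 and 1.7, Proposition 1.9]). *For each $\epsilon\in(0,1)$ there is $C=C(g,n,\epsilon)$ such that:*

1. *$C^{-1}F_\epsilon(X)\le B(X)\le CF_\epsilon(X)$ for all $X\in\mathcal M$;*
2. *$s(X,\eta,L)\le CL^{2N}F_\epsilon(X)$ for all $X$, all multicurves $\eta$ and all $L\ge1$;*
3. *$\int_{\mathcal M}B^2<\infty$.*

### Previous work

Mirzakhani [M, Proposition 3.6] proved the lower bound in (1), and an upper bound without the logarithms. The rest is due to Arana-Herrera and Athreya [AA]. I know of no simpler proof than theirs. The exposition [A, §5] uses the same main tool, and the papers [B+, SZ] on analogues of $B$ refer to [AA] for the result.

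That tool is [M, Proposition 3.5]. It says that, for a pants decomposition of bounded length, one can choose Dehn–Thurston coordinates depending on $X$ so that the length of every multicurve is uniformly comparable to a weighted $\ell^1$-norm of its coordinates. The hard direction is the lower bound on length, which uses estimates for broken geodesic arcs.

In [AA] this comparison is extended to measured laminations, and a volume computation in real Dehn–Thurston coordinates gives (1). A separate lattice point argument gives (2). That argument also reproves the upper bound in (1) [AA, Remark 4.4], but it too starts from the comparison.

### What is new

The contribution of this note is the proof. It uses no combinatorial length, no coordinates adapted to $X$, no lower bounds for broken arcs and no coordinates on $\mathcal{ML}$. All upper bounds come from the following explicit estimate. Put
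$$w(x)=\operatorname{arcsinh}\frac1{\sinh(x/2)}.$$

**Theorem B.** *Take any pants decomposition of $X$, with cuff lengths $\ell_1,\dots,\ell_N$. Put $w_i=w(\ell_i)$ and*
$$\rho_i=\frac2{\ell_iw_i}+\frac1{w_i^2}.$$
*Then for every $L>0$ and every multicurve $\eta$,*
$$M(X,L)\le\prod_{i=1}^N\Big(1+\frac L{\ell_i}+\rho_iL^2\Big),\qquad s(X,\eta,L)\le\prod_{i=1}^N\big(N+1+\rho_iL^2\big).$$
*In particular $B(X)\le\prod_i\rho_i$.*

The idea is to compare multicurves with each other, so that no origin for the twist has to be chosen. The multicurves that cross the $i$-th cuff $m_i$ times form $\prod m_i$ twist orbits. Within one orbit, those of length at most $L$ differ by at most about $L/(m_i\ell_i)$ twists around the $i$-th cuff. The factors $m_i$ cancel, and the collar lemma leaves about $L/w_i$ choices for $m_i$.

Section 3 proves Theorem B. Section 4 proves the lower bound by the usual cut-and-paste construction, and Section 5 deduces Theorem A. None of these sections uses an estimate from [M] or [AA]. Section 6 derives the remaining main results of [AA] in a few lines.

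## 2. Classical facts

Fix a geodesic pants decomposition with cuffs $\gamma_1,\dots,\gamma_N$. Write $m_i(\alpha)$ for the intersection number of $\alpha$ with $\gamma_i$. Let $T_i$ be the Dehn twist about $\gamma_i$, and put $T^k=T_1^{k_1}\cdots T_N^{k_N}$ for $k\in\mathbb Z^N$. A *twist orbit* is an orbit of this action of $\mathbb Z^N$.

For $m\in\mathbb Z_{\ge0}^N$, let $\mathcal C(m)$ be the set of multicurves with intersection numbers $m_i$ that have no cuff as a component.

**Thurston measure.** By definition, $\mu_{\rm Thu}$ is the limit of the rescaled counting measures on multicurves. The ball $\{\ell\le1\}$ is compact, and its boundary is null by homogeneity. Hence
$$B(X)=\lim_{L\to\infty}L^{-2N}M(X,L).\tag{2.1}$$

**Dehn's classification** [PH, §1.2]. The set $\mathcal C(m)$ is nonempty exactly when the $m_i$ have even sum around each pair of pants. It is then parametrized by integers $t_i$, one for each $i$ with $m_i>0$, and $T_i$ acts by $t_i\mapsto t_i+m_i$. We use only this consequence:

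> **(D)** If $\mathcal C(m)$ is nonempty, for example if all $m_i$ are even, it consists of exactly $\prod_{m_i>0}m_i$ twist orbits. For $\alpha\in\mathcal C(m)$, we have $T^k\alpha=T^{k'}\alpha$ if and only if $k_i=k_i'$ whenever $m_i>0$.

**Collar lemma** [Bu, Chapter 4]. A simple closed geodesic of length $x$ has an embedded collar of width $w(x)$ on each side. Consequently
$$2w_i\,m_i(\alpha)\le\ell(\alpha).\tag{2.2}$$
The function $w$ is decreasing, $xw(x)\le2$, and $w(x)\sim|\log x|$ as $x\to0$.

**Bers' theorem** [Bu, Chapter 5]. There is $\Lambda=\Lambda(g,n)$ such that every $X$ has a pants decomposition with all $\ell_i\le\Lambda$. We call it a *Bers decomposition*.

**Wolpert's formula** [W]. In Fenchel–Nielsen coordinates, the Weil–Petersson measure is $\prod_i d\ell_i\,d\tau_i$.

## 3. The upper bound

The following lemma is a length analogue of Ivanov's inequality for intersection numbers [I, Lemma 4.2]. Related length inequalities appear in [BS] and [H, §3]. Measuring twisting by projection to an axis is an idea from Minsky [Mi].

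**Lemma 1.** *For every multicurve $\alpha$, every $k\in\mathbb Z^N$ and every $i$,*
$$(|k_i|-2)\,m_i(\alpha)\,\ell_i\le2\ell(\alpha)+2\ell(T^k\alpha).$$

*Proof.* Both sides are additive over components, so we may assume that $\alpha$ is a simple closed geodesic crossing $\gamma_i$.

Call the lifts of the cuffs to the upper half-plane *walls*. Distinct walls are disjoint and share no endpoint. Normalize so that the imaginary axis $W$ is a lift of $\gamma_i$, with stabilizer generated by $D(z)=e^{\ell_i}z$. The function $u(z)=\log|z|$ is $1$-Lipschitz and satisfies $u\circ D=u+\ell_i$. Moreover,
$$u\text{ varies by at most }\ell_i\text{ on each wall }V\ne W.\tag{3.1}$$
Indeed, the endpoints $a,b$ of $V$ have the same sign, say with $|a|<|b|$, and $u(V)=(\log|a|,\log|b|)$. If $e^{\ell_i}|a|<|b|$, the walls $V$ and $DV$ would cross.

The walls cut the plane into chambers, two of which border $W$. Represent $T^k$ by a homeomorphism that preserves the cuffs and is supported in thin annuli around them. It has a lift $f$ which, outside the lifted annuli, is the identity on the left chamber and is $D^\kappa$ on the right chamber, where $\kappa=\pm k_i$. This lift commutes with $D$.

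The points of $\alpha\cap\gamma_i$ correspond to the lifts $\tilde\alpha$ that cross $W$, taken modulo $D$. From left to right, such a lift crosses three consecutive walls $V_-,W,V_+$. Let $\sigma$ be its segment from $V_-$ to $V_+$.

The ends of $f(\tilde\alpha)$ are separated by the images of these walls, which are $V_-,W,D^\kappa V_+$. So the geodesic with the same ends has a segment $\sigma'$ from $V_-$ to $D^\kappa V_+$. This geodesic is a lift of the geodesic $T^k\alpha$, and each point of $T^k\alpha\cap\gamma_i$ arises exactly once in this way.

Apply (3.1) to $V_-$ and $V_+$. The increments of $u$ along $\sigma'$ and $\sigma$ differ by $\kappa\ell_i$, up to an error of at most $2\ell_i$. Since $u$ is $1$-Lipschitz,
$$\operatorname{length}(\sigma)+\operatorname{length}(\sigma')\ge(|k_i|-2)\ell_i.$$
Now sum over the $m_i(\alpha)$ points of $\alpha\cap\gamma_i$. The cuffs cut $\alpha$ and $T^k\alpha$ into arcs. Each arc is counted once for each of its ends on $\gamma_i$, hence at most twice. ∎

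*Proof of Theorem B.* Let $\alpha\in\mathcal C(m)$, and suppose $T^k\alpha$ and $T^{k'}\alpha$ both have length at most $L$. Lemma 1, applied to $T^k\alpha$ and $k'-k$, gives
$$|k_i-k_i'|\le\frac{4L}{m_i\ell_i}+2\qquad\text{whenever }m_i>0.$$
So each such $k_i$ takes at most $4L/(m_i\ell_i)+3$ values. Multiplying by the number of orbits in (D), we get
$$\#\{\alpha\in\mathcal C(m):\ell(\alpha)\le L\}\le\prod_{m_i>0}\Big(\frac{4L}{\ell_i}+3m_i\Big).$$
By (2.2), only $m_i\le L/(2w_i)$ can occur, and
$$\sum_{1\le m_i\le L/(2w_i)}\Big(\frac{4L}{\ell_i}+3m_i\Big)\le\frac L{2w_i}\Big(\frac{4L}{\ell_i}+\frac{3L}{2w_i}\Big)\le\rho_iL^2 .$$

An arbitrary multicurve consists of an element of some $\mathcal C(m)$ and a weight, possibly zero, on each cuff with $m_i=0$. If the total length is at most $L$, that weight has at most $1+L/\ell_i$ possible values. In the mapping class group orbit of $\eta$ it has at most $N+1$ possible values, since it is zero or a weight of $\eta$ (as observed in [AA]).

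Summing over $m$, one coordinate at a time, gives the two product bounds. The bound on $B$ follows from (2.1). ∎

## 4. The lower bound

Here it suffices to draw enough short multicurves. The construction is standard; compare [R, LS, M].

**Lemma 2.** *There is $A=A(g,n)$ such that, for a Bers decomposition, every twist orbit in $\mathcal C(m)$ contains a multicurve $\alpha$ with*
$$\ell(T^k\alpha)\le\sum_i m_i\big(Aw_i+|k_i|\ell_i\big)\qquad\text{for all }k\in\mathbb Z^N.$$

*Proof.* The seams cut each pair of pants into two congruent right-angled hexagons, where a cusp counts as a side of length $0$. A simple geodesic arc perpendicular to the boundary at both ends is either a seam or the double of an altitude of a hexagon.

Consider the altitude from a side on $\gamma_i$, and let $h$ be its length. It cuts the hexagon into two right-angled pentagons, one of which has a side of length $x\ge\ell_i/4$ on $\gamma_i$. The pentagon formula [Bu, §2.3] gives $\sinh h\,\sinh x=\cosh(\ell'/2)$, where $\ell'\in[0,\Lambda]$ is another boundary length of the pair of pants. Hence
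$$h\le h_i:=\operatorname{arcsinh}\frac{\cosh(\Lambda/2)}{\sinh(\ell_i/4)}.$$
Any two altitudes of a hexagon cross, so a seam between two cuffs is no longer than the sum of the two corresponding altitudes. Thus every simple perpendicular arc from $\gamma_i$ to $\gamma_j$ has length at most $h_i+h_j$. Since $h_i/w_i\to1$ as $\ell_i\to0$, there is $A$ such that $2h_i+\ell_i\le Aw_i$ whenever $\ell_i\le\Lambda$.

Take $\alpha$ in the given orbit. Isotope it so that it crosses a thin annulus around $\gamma_i$ in $m_i$ disjoint arcs, and consists of parallel copies of perpendicular arcs outside these annuli. Collapse the annuli and the parallel copies. This homotopes $\alpha$ to a union of perpendicular arcs, with $2m_i$ ends on $\gamma_i$, joined by $m_i$ paths along $\gamma_i$.

The signed lengths of these $m_i$ paths differ by at most $\ell_i$, because they come from disjoint arcs in an annulus. The twist $T_i$ adds one full turn to each of them. After changing $\alpha$ within its orbit, we may therefore assume that they all lie in $[-\ell_i,\ell_i]$, for every $i$. Then
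$$\ell(T^k\alpha)\le\sum_i m_i\big(2h_i+(1+|k_i|)\ell_i\big)\le\sum_i m_i\big(Aw_i+|k_i|\ell_i\big).\qquad∎$$

Now choose even integers $m_i$ and integers $k_i$ with
$$0<m_i\le\frac L{2NAw_i},\qquad 0\le k_i\le\frac L{2Nm_i\ell_i}.$$
In each of the $\prod m_i$ twist orbits of $\mathcal C(m)$, take $\alpha$ as in Lemma 2. The multicurves $T^k\alpha$ have length at most $L$, and they are distinct by (D). For each $m$ there are at least $\prod_i L/(2N\ell_i)$ of them. Therefore
$$M(X,L)\ge\prod_i\Big\lfloor\frac L{4NAw_i}\Big\rfloor\frac L{2N\ell_i},\qquad\text{and so}\qquad B(X)\ge\prod_i\frac1{8N^2A\,\ell_iw_i}.\tag{4.1}$$

## 5. Proof of Theorem A

Write $\asymp$ for equality up to positive factors bounded in terms of $g,n,\epsilon$. Take any Bers decomposition of $X$. Since $\ell_i/w_i\le\Lambda/w(\Lambda)$, we have $\rho_i\asymp1/(\ell_iw_i)$. Theorem B and (4.1) give
$$B(X)\asymp\prod_i\rho_i\asymp\prod_i\frac1{\ell_iw_i}.\tag{5.1}$$

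**(1)** We have $xw(x)\asymp x|\log x|$ for $0<x\le\epsilon$, and $xw(x)\asymp1$ for $\epsilon<x\le\Lambda$. So (5.1) is comparable to the product of those factors of $F_\epsilon$ that come from cuffs.

Any other simple closed geodesic crosses a cuff, so it has length at least $2w(\Lambda)$. Its factor in $F_\epsilon$, if there is one, is therefore $\asymp1$. There are at most $N$ factors in all, because $2w(1)>1$ forces simple closed geodesics of length less than $1$ to be disjoint. Hence $B\asymp F_\epsilon$.

**(2)** Since $\ell_iw_i\le2$, we have $\rho_i\ge1$. For $L\ge1$, Theorem B gives
$$s(X,\eta,L)\le(N+2)^NL^{2N}\prod_i\rho_i\asymp L^{2N}F_\epsilon(X).$$

**(3)** There are finitely many pants decompositions up to homeomorphism. By Bers' theorem, $\mathcal M$ is therefore covered by the images of finitely many Fenchel–Nielsen regions
$$\{0<\ell_i\le\Lambda,\ \ 0\le\tau_i<\ell_i\ \text{ for all }i\}.\tag{5.2}$$
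By (5.1) and Wolpert's formula, the integral of $B^2$ over each region is at most a constant times
$$\Big(\int_0^\Lambda\frac{dx}{x\,w(x)^2}\Big)^N.$$
This is finite because $w(x)\sim|\log x|$ as $x\to0$. ∎

## 6. The statistics of simple closed geodesics

Put $b_{g,n}=\int_{\mathcal M}B$ and $a_{g,n}=\int_{\mathcal M}B^2$. The remaining main results of [AA] concern Mirzakhani's frequencies $c(\eta)$. In this section only, we use the same two results of hers that [AA] uses [M, Theorems 1.1 and 1.2, Corollary 5.2]. For a nonempty multicurve $\eta$:

- $P(L,\eta)=\int_{\mathcal M}s(X,\eta,L)\,dX$ is a polynomial in $L$ of degree $2N$ with nonnegative coefficients. Its leading coefficient is denoted $c(\eta)$.
- For every $X$, we have $L^{-2N}s(X,\eta,L)\to c(\eta)B(X)/b_{g,n}$ as $L\to\infty$.

**Corollary** ([AA, Theorems 1.8 and 1.10]; the formula for $b_{g,n}$ is [M, Theorem 5.3]). *The limit*
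$$c(\eta_1,\eta_2)=\lim_{L\to\infty}L^{-4N}\int_{\mathcal M}s(X,\eta_1,L)\,s(X,\eta_2,L)\,dX$$
*exists and equals $a_{g,n}\,c(\eta_1)c(\eta_2)/b_{g,n}^2$. Summing over mapping class group orbits of nonempty multicurves,*
$$b_{g,n}=\sum_\eta c(\eta),\qquad a_{g,n}=\sum_{\eta_1,\eta_2}c(\eta_1,\eta_2).$$

*Proof.* For $L\ge1$, Theorem A bounds the normalized integrand by a constant multiple of the integrable function $B^2$. Dominated convergence gives the first claim.

On each region (5.2), Theorem B bounds $L^{-2N}M(X,L)$ by a constant multiple of $\prod_i\ell_i^{-1}$, uniformly for $L\ge1$. This bound is integrable. The empty multicurve contributes nothing in the limit, so (2.1) and dominated convergence give
$$b_{g,n}=\lim_{L\to\infty}\sum_\eta L^{-2N}P(L,\eta).$$
The same bound shows that the sum is finite at $L=1$. Each term is nonincreasing in $L$ and tends to $c(\eta)$, so the limit is $\sum_\eta c(\eta)$. Summing the formula for $c(\eta_1,\eta_2)$ now gives $a_{g,n}$. ∎

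## References

[A] F. Arana-Herrera, *Counting problems from the viewpoint of ergodic theory: from primitive integer points to simple closed curves*, arXiv:2202.04156.

[AA] F. Arana-Herrera and J. S. Athreya, *Square-integrability of the Mirzakhani function and statistics of simple closed geodesics on hyperbolic surfaces*, arXiv:1907.06287. Numbering refers to the arXiv version.

[B+] G. Borot, S. Charbonnier, V. Delecroix, A. Giacchetto and C. Wheeler, *Around the combinatorial unit ball of measured foliations on bordered surfaces*, arXiv:2110.12538.

[BS] F. Bonsante and J.-M. Schlenker, *Fixed points of compositions of earthquakes*, Duke Math. J. 161 (2012).

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[H] J. Han, *Growth rate of Dehn twist lattice points in Teichmüller space*, arXiv:2105.08624.

[I] N. V. Ivanov, *Subgroups of Teichmüller Modular Groups*, Transl. Math. Monogr. 115, AMS, 1992.

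[LS] F. Luo and R. Stong, *Lengths of simple loops on surfaces with hyperbolic metrics*, Geom. Topol. 6 (2002), 495–521.

[M] M. Mirzakhani, *Growth of the number of simple closed geodesics on hyperbolic surfaces*, Ann. of Math. 168 (2008), 97–125.

[Mi] Y. Minsky, *Extremal length estimates and product regions in Teichmüller space*, Duke Math. J. 83 (1996), 249–286.

[PH] R. C. Penner and J. L. Harer, *Combinatorics of Train Tracks*, Ann. of Math. Stud. 125, Princeton, 1992.

[R] I. Rivin, *Simple curves on surfaces*, arXiv:math/9907041.

[SZ] W. Su and S. Zhang, *Volume of unit balls associated to quadratic differentials*, arXiv:2510.21365.

[W] S. Wolpert, *On the Weil–Petersson geometry of the moduli space of curves*, Amer. J. Math. 107 (1985), 969–997.
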